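\documentclass[preprint,eqsecnum,aps,showkeys]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Sharp Compactness Bounds and Pressure Terms in Induced Gravity with Higgs Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how closely a static, spherically symmetric body can approach a black hole in induced gravity with Higgs potential, a theory which has Starobinsky's $R+R^2$ model as a limit. No expansion in the field strength or in the Higgs field mass $M$ is used, and neither isotropy nor a monotonic density is assumed. For $M=0$ we find the exact inequality between radius, mass and pressure which restricts the sources of the Reissner--Nordstr\"om-like solution. For arbitrary $M$, and matter with $\epsilon\ge0$ and $p_r+2p_\perp\le\Omega\epsilon$, $1\le\Omega\le3$, the surface redshift obeys $z\le2\Omega$. The Buchdahl--Andr\'easson compactness bound of general relativity also holds, provided the body is large enough compared with the range of the field. For small bodies it can fail: when $\Omega=1$, the number $8/9$ has to be replaced by an explicit constant $C_*=0.88916\ldots$, independent of $M$. In the Starobinsky model all these bounds are shown to be optimal.
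\end{abstract}

\keywords{Higgs field, Scalar--Tensor Theory, Starobinsky Model, Black Holes, Buchdahl Bound, Redshift.}

\maketitle

\section{Introduction}

\noindent Scalar fields change the vacuum around a gravitating body. In induced gravity, where Newton's constant arises from the ground state of a Higgs field \cite{Zee,Dehnen}, Birkhoff's theorem is lost and the exterior depends on the pressure of the source as well as on its mass. Nandan, Bezares-Roder and Dehnen \cite{NBD} studied this dependence with two approximations. For a massless Higgs field, a series in $1/r$ gave them a Reissner--Nordstr\"om (RN)-like metric whose mass and charge contain pressure terms. For a massive field they solved the linearised equations. Neither approximation applies near the would-be horizon, so they leave open how far towards it a real source can be compressed.

The vacuum problem is by now well understood. The exact massless solution is that of Fisher and Brans \cite{Fisher,Brans,Faraoni}, and regular black holes carry no scalar hair \cite{SF}. The field equations of \cite{NBD} are those of the Starobinsky model \cite{Starobinsky}. For this model Zhdanov, Stashko and Shtanov \cite{ZSS} proved that every static, spherical, asymptotically flat vacuum solution with positive mass and a non-zero field ends in a naked singularity. Scalar charges of neutron star models are computed in \cite{Kumaran}.

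Less is known about which exteriors can have a regular source. In general relativity (GR), Buchdahl \cite{Buchdahl} showed that a fluid ball of radius $R_1$ and geometric mass $m$, with density decreasing outwards, has $2m/R_1\le8/9$ and surface redshift $z\le2$. Andr\'easson \cite{And} removed isotropy and monotonicity. For $\epsilon,p_r\ge0$ and $p_r+2p_\perp\le\Omega\epsilon$ he proved the sharp bounds
\begin{equation}
\frac{2m}{R_1}\le1-\frac1{(1+2\Omega)^2},\qquad z\le2\Omega, \label{GR}
\end{equation}
which are equivalent in GR. Karageorgis and Stalker \cite{KS} gave a short proof for $\Omega=1$, following Bondi \cite{Bondi}.

The extensions known to us need further hypotheses. Tsuchida, Kawamura and Watanabe \cite{TKW} treat massless fields and assume that an effective density containing the scalar gradient is monotonic. Goswami, Maharaj and Nzioki \cite{GMN} treat $f(R)$ gravity with a Schwarzschild exterior. Carpio Fern\'andez and de la Cruz-Dombriz \cite{CD} allow a non-trivial exterior and conclude that $z$ may exceed 2. They assume a monotonic effective density and reach the asymptotic mass through a numerically tested ansatz. (Their numerical exteriors oscillate, which cannot happen for the real Higgs field mass considered here.) The bounds of \cite{GMN,CD} depend on the unknown central curvature.

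We obtain bounds on the observables $z$ and $2m/R_1$ from conditions on the matter alone. For $1\le\Omega\le3$, the redshift bound in (\ref{GR}) holds for every Higgs field mass. The compactness bound holds for large bodies but not always for small ones, and for $\Omega=1$ we find its optimal replacement.

The paper is arranged as follows. Section II sets up the equations and the radial inequality on which everything rests. Section III gives the exact restriction on the sources of the RN-like solution. Section IV treats the compactness for a massive field, and Section V the redshift. The results are collected in Section VI. The appendices contain the longer calculations and the bodies which prove sharpness.

\section{Basic Formalism and a Radial Inequality}

\noindent In the conventions of \cite{NBD} the action is
\begin{equation}
{\cal S}=\int d^4x\sqrt{-g}\left[\frac{\gamma}{16\pi}\phi^\dagger\phi\,R+\frac12\nabla_\mu\phi^\dagger\nabla^\mu\phi-\frac{\lambda}{4!}(\phi^\dagger\phi-v^2)^2+{\cal L}_M\right].
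\end{equation}
We use the unitary gauge, with $\phi^\dagger\phi=v^2(1+\xi)$ and $G=1/(\gamma v^2)$, and take ${\cal L}_M$ independent of $\phi$. This is a Brans--Dicke theory with $\omega=2\pi/\gamma\ge0$. Define
\begin{equation}
\beta=\Big(1+\frac{2\omega}3\Big)^{-1/2}\in(0,1],\qquad 1+\xi=e^{2\beta\chi},\qquad \hat g_{\mu\nu}=(1+\xi)g_{\mu\nu}.
\end{equation}
The metric $\hat g$ obeys Einstein's equations with two sources. One is the matter, $\hat T^\mu{}_\nu=(1+\xi)^{-2}T^\mu{}_\nu$. The other is a scalar with Lagrangian $(3\hat g^{\mu\nu}\partial_\mu\chi\partial_\nu\chi-W)/8\pi G$, which satisfies
\begin{equation}
\hat\Box\chi+\frac16\frac{dW}{d\chi}=\frac{4\pi G\beta}3\hat T,\qquad W=\frac{3M^2}{4\beta^2}\left(1-e^{-2\beta\chi}\right)^2. \label{W}
\end{equation}
Here $M^2=4\pi G\lambda v^4\beta^2/9$ is the squared Higgs field mass. Note that $W\ge0$ and $\chi\,dW/d\chi\ge0$. The Higgs model has $\gamma\gg1$, and the equations solved in \cite{NBD} are those with $\beta=1$. For $M>0$ they coincide with the equations of $f(R)=R+R^2/6M^2$, with $R=3M^2\xi$.

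We write the physical line element as
\begin{equation}
ds^2=N(\tau)^2dt^2-r(\tau)^2\left(d\tau^2+d\vartheta^2+\sin^2\vartheta\,d\varphi^2\right),\qquad\tau\in\mathbb R,
\end{equation}
so that $e^\tau$ is an isotropic radius. The areal radius $r$ need not be monotonic. By a \emph{body} we mean a solution with the following properties:
\begin{itemize}
\item[(i)] $N$, $re^{-\tau}$ and $1+\xi$ are positive, $C^1$ and piecewise $C^2$.
\item[(ii)] As $\tau\to\pm\infty$ these functions have positive limits and their derivatives tend to zero, with $N\to1$ and $\xi\to0$ as $\tau\to+\infty$. This expresses a regular centre and asymptotic flatness.
\item[(iii)] $T^\mu{}_\nu={\rm diag}(\epsilon,-p_r,-p_\perp,-p_\perp)$ vanishes in the exterior $\tau>0$.
\end{itemize}
The radius of the body is $R_1=r(0)$. Unless stated otherwise, we assume
\begin{equation}
\epsilon\ge0,\qquad p_r+2p_\perp\le\Omega\,\epsilon,\qquad 1\le\Omega\le3. \label{EC}
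\end{equation}
The value $\Omega=1$ means $T\ge0$, and $\Omega=3$ includes all matter obeying the dominant energy condition.

Let $\hat N=e^{\beta\chi}N$ and $\hat r=e^{\beta\chi}r$. With a dot for $d/d\tau$, introduce
\begin{equation}
a=\frac{\dot{\hat r}}{\hat r},\quad \kappa=\frac{\dot{\hat N}}{\hat N},\quad s=-\dot\chi,\quad u=a+\kappa,\quad V=\hat r^2W,\quad V_\chi=\hat r^2\frac{dW}{d\chi},
\end{equation}
\begin{equation}
(e,\;p,\;\Pi)=\frac{8\pi G\,\hat r^2}{(1+\xi)^2}\,(\epsilon,\;p_r,\;p_r+2p_\perp).
\end{equation}
Then $(a,\kappa,s)\to(1,0,0)$ at both ends. The equations for $\hat G^t{}_t$, $\hat R^t{}_t$, $\chi$ and $\hat G^\tau{}_\tau$ are, in this order,
\begin{align}
2\dot a&=1-a^2-3s^2-V-e, \label{E1}\\
\dot\kappa&=-u\kappa-V+\tfrac12(e+\Pi), \label{E2}\\
\dot s&=-us-\tfrac16V_\chi+\tfrac16\beta(e-\Pi), \label{E3}\\
u^2&=1+\kappa^2+3s^2-V+p. \label{E4}
\end{align}
In vacuum they imply
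\begin{equation}
\dot a=a\kappa-3s^2,\qquad \dot u=-\kappa^2-3s^2-V=1-u^2-2V. \label{vac}
\end{equation}
Thus $u$ decreases to 1, and $u\ge1$ in the exterior. By (\ref{E2}), $\hat r\hat N\kappa$ is also non-increasing there. The geometric mass is its limit,
\begin{equation}
m=\lim_{\tau\to\infty}\hat r\hat N\kappa .
\end{equation}
This is $G$ times the Komar mass of $\hat g$. For $M>0$ the field decays exponentially in $r$, so $m$ is also the mass measured by distant orbits in the physical metric.

Now put $n=1+\Omega$ and, for $c=0$ or $c=3$,
\begin{equation}
X_c=n(a-1)+\kappa+c\,s .
\end{equation}
In other variables, $X_0$ is the type of function used for GR in \cite{Bondi,KS}. It gives no control of the term linear in the scalar charge by which $g$ differs from $\hat g$. The function $X_3$ supplies this control. We show in {\bf Appendix I} that every body satisfies
\begin{equation}
X_0\le0\ \ \text{everywhere},\qquad X_3\le0\ \ \text{wherever }\chi>0. \label{key}
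\end{equation}
Two further facts are proved there. If $\Omega=1$, then $\chi\ge0$ everywhere. If $M=0$ and $\beta=1$, then the inequality $X_3\le0$ with $n=2$, that is,
\begin{equation}
h\equiv2u-\kappa+3s\le2, \label{h}
\end{equation}
holds everywhere \emph{without any energy condition}.

\section{Exact Bounds for a Massless Higgs Field}

\noindent In this section $M=0$ and $\beta=1$, and (\ref{EC}) is not assumed. The RN-like solution of \cite{NBD} has mass parameter $A+B/2$ and squared charge $AB/2$, where $A$ and $B$ are the constants in two first integrals. In our variables these integrals are $\hat r\hat Ns=-A/2$ and $\hat r\hat N\kappa=(A+B)/2=m$. Define a bare mass $M_1$, assumed positive, and a mean equation-of-state parameter $w$ by
\begin{equation}
M_1=\int\epsilon\sqrt{-g}\,d^3x,\qquad 3wM_1=\int(p_r+2p_\perp)\sqrt{-g}\,d^3x .
\end{equation}
Multiplying (\ref{E2}) and (\ref{E3}) by $\hat r\hat N$ and integrating from the centre gives
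\begin{equation}
A=-\tfrac23GM_1(1-3w),\qquad B=\tfrac43GM_1(2+3w).
\end{equation}
With these definitions the weak-field expressions of \cite{NBD} are exact. At the surface,
\begin{equation}
\kappa=\frac{1+3w}2\,\sigma,\qquad s=\frac{1-3w}6\,\sigma,\qquad \sigma\equiv\frac{2GM_1}{(1+\xi)NR_1}. \label{ray}
\end{equation}
Since $u=\sqrt{1+\kappa^2+3s^2}$ there, (\ref{h}) is equivalent to $3(\kappa+s)^2\le4(\kappa-3s)$. Hence every source satisfies
\begin{equation}
\boxed{\;\frac{2GM_1}{(1+\xi)NR_1}\le\frac{36\,w}{(2+3w)^2}\;} \label{pressure}
\end{equation}
with $\xi$ and $N$ taken at the surface. The pressure term which fixes the RN-like charge therefore also limits the strength of the surface field. For every $w>0$ there are bodies with non-negative density and pressures which come arbitrarily close to equality (see {\bf Appendix III}).

To express (\ref{pressure}) through asymptotic quantities, define for a pair $(\kappa,j)$
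\begin{equation}
S=\sqrt{\kappa^2+3j^2},\quad U=\sqrt{1+S^2},\quad E=\frac{\arsinh S}{S},\quad F=\ln(2\kappa)-(\kappa-j)E. \label{F}
\end{equation}
Here we take $j=s$; a different choice will be needed in Section IV. In the exterior $\dot\kappa=-U\kappa$ and $\dot s=-Us$. So $\kappa/S$ and $s/S$ are constant and $d(\arsinh S)/d\tau=-S$. Integrating to infinity gives the Fisher--Brans solution in the form
\begin{equation}
\ln\hat N=-\kappa E,\qquad \chi=sE,\qquad \frac{2m}{r}=e^{F(\kappa,s)}. \label{Brans}
\end{equation}

For $0<w\le1/3$, the surface data lie in the convex set
\begin{equation}
{\cal D}=\{(\kappa,j):\ \kappa>0,\ j\ge0,\ 2U-\kappa+3j\le2\}.
\end{equation}
On ${\cal D}$ both partial derivatives of $F$ are positive (see {\bf Appendix II}). On its curved boundary, parametrised by $y=3(\kappa+j)\in(0,4]$, the value of $e^F$ is
\begin{equation}
C(y)=\frac{y(12+y)}{24}\exp\left[-\frac{2(4+y)}{\sqrt{48+y^2}}\,\arsinh\frac{y}{\sqrt{48}}\right]. \label{C}
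\end{equation}
Following the ray (\ref{ray}) to this boundary, we obtain the sharp lower bound on the radius of a source with given $A$ and $B$:
\begin{equation}
R_1\ge\frac{A+B}{C(y)},\qquad y=\frac{36w}{2+3w}=4+\frac{16A}{B}\qquad(0<w\le1/3). \label{Rmin}
\end{equation}
It is a scalar analogue of Andr\'easson's bound for electrically charged spheres \cite{AndQ}.

At $w=1/3$ the charge vanishes and $C(4)=8/9$. However, $(\ln C)'(4)=(1-\ln3)/16$ is negative, so slightly softer matter can be more compact. The function $C$ has a single maximum,
\begin{equation}
C_*=\max_{0<y\le4}C(y)=0.88916\ldots>\frac89, \label{Cstar}
\end{equation}
at $y\approx3.902$, which corresponds to $w\approx0.321$.

\section{Compactness Bounds for a Massive Higgs Field}

\noindent We now allow any $M\ge0$ and $\beta\in(0,1]$, and assume (\ref{EC}). No closed form of the exterior is known for $M>0$. We use three of its properties instead. The first appears in \cite{ZSS}, and the second follows the radial-pressure argument of Bekenstein \cite{Bek}.

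\noindent (a) \emph{In the exterior either $\chi\equiv0$, or $\chi$ and $s$ have the same strict sign throughout.} Suppose $\chi>0$ and $s\le0$ at some point. Since $d(\hat r\hat Ns)/d\tau=-\hat r\hat NV_\chi/6$, $s$ then stays non-positive and $\chi$ cannot tend to zero. Thus $\chi>0$ forces $s>0$, and likewise $\chi<0$ forces $s<0$. A zero of $\chi$ with $s\ne0$ would be followed by points violating this rule. A zero with $s=0$ gives $\chi\equiv0$ by uniqueness. In the positive case $\dot s\le-s$, and therefore
\begin{equation}
0<\chi=\int_\tau^\infty s\,d\tau'\le s. \label{chis}
\end{equation}

\noindent (b) \emph{In the exterior $a>0$ and $P\equiv3s^2-V\ge0$.} By (\ref{vac}), $a/\hat N$ is non-increasing with limit 1, so $a>0$. Equation (\ref{E3}) gives
\begin{equation}
\frac{d}{d\tau}\frac{P}{\hat r^2}=-\frac{6(u+a)s^2}{\hat r^2}\le0, \label{P}
\end{equation}
and $P/\hat r^2\to0$ at infinity. Writing $\kappa=\sinh\theta$, we infer from (\ref{E4}) that
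\begin{equation}
D\equiv u-\cosh\theta\ge0,\qquad a\ge e^{-\theta},\qquad 2D\cosh\theta\le P\le3s^2. \label{D}
\end{equation}

\noindent (c) \emph{In the exterior $0\le\theta\le\theta_*\equiv\ln(1+2\Omega)$.} Indeed, $X_0\le0$ and $a\ge e^{-\theta}$ give
\begin{equation}
0\le\Gamma(\theta)\equiv n(1-e^{-\theta})-\sinh\theta=\tfrac12(1-e^{-\theta})(1+2\Omega-e^\theta).
\end{equation}
On $[0,\theta_*]$ the function $\Gamma$ is concave, with $\Gamma'(\theta_*)=-\Omega$ and maximum $n-\sqrt{2n-1}$. If $\chi>0$, then $X_3\le0$ gives $3s\le\Gamma(\theta)$. Hence
\begin{equation}
3s\le\Omega(\theta_*-\theta),\qquad s<\tfrac12,\qquad\text{and }s<0.09\text{ if }\Omega=1. \label{sbound}
\end{equation}

It follows from (c) that $m\ge0$. For the compactness we may assume $m>0$, so that $\kappa>0$ in the whole exterior.

\medskip
\noindent\emph{Large bodies.} Consider $\Psi=\ln[\hat r(1-e^{-2\theta})]$, which tends to $\ln2m$ at infinity. From (\ref{E2}) we have $\dot\theta\le-u\tanh\theta$, and so $\dot\Psi\le D\tanh\theta$. Integration gives
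\begin{equation}
\ln\frac{2m}{R_1}\le\ln(1-e^{-2\theta_0})+\beta\chi_0+\int_0^\infty D\tanh\theta\,d\tau, \label{Psi}
\end{equation}
where the subscript 0 on $\theta$, $\chi$, $s$ and $\xi$ marks surface values.

Suppose first that $\chi_0\le0$. The inequality $X_0\le0$ implies $u\le1+\frac34\sinh\theta$, whence $D\le1-\sqrt7/4<0.34$. Together with (\ref{D}) and $\tanh^2\theta/\cosh\theta<0.39$, this gives
\begin{equation}
(D\tanh\theta)^2\le0.34\cdot\tfrac32\cdot0.39\,s^2\le s^2/4 .
\end{equation}
The integral in (\ref{Psi}) is thus at most $|\chi_0|/2$. If $\beta\ge1/2$ or $\chi_0=0$, we conclude that $2m/R_1\le1-e^{-2\theta_*}$. Recall that $\chi_0<0$ is impossible for $\Omega=1$.

Suppose next that $\chi_0>0$. By (\ref{D}), $D\tanh\theta\le3s^2/4$, so the integral is at most $3s_0\chi_0/4$. We bound the concave function $\ln(1-e^{-2\theta})$ by its tangent at $\theta_*$ and use (\ref{sbound}):
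\begin{equation}
\ln\frac{2m}{R_1}\le\ln(1-e^{-2\theta_*})-\frac{s_0}{L}+\Big(\beta+\frac{3s_0}4\Big)\chi_0,\qquad L=\frac23\Omega^2(1+\Omega). \label{balance}
\end{equation}
It remains to show that a short-ranged field has a small ratio $\chi_0/s_0$. Since $\dot r/r=a+\beta s>0$, equations (\ref{W}) and (\ref{chis}) give
\begin{equation}
\tfrac16V_\chi=M^2r^2\,\frac{1-e^{-2\beta\chi}}{2\beta}\ge M^2R_1^2(1-s_0)\,\chi .
\end{equation}
Let $k>1$ satisfy $k(k-1)\le M^2R_1^2(1-s_0)$. Then (\ref{E3}) and $u\ge1$ yield
\begin{equation}
\frac{d}{d\tau}(s-k\chi)\le(k-1)(s-k\chi).
\end{equation}
If $s-k\chi$ were negative anywhere, it could not tend to zero. Hence $\chi_0\le s_0/k$. The last two terms of (\ref{balance}) then have a non-positive sum whenever $k\ge L(1+3s_0/4)$. By (\ref{sbound}), both conditions on $k$ are met by $k=3/2$ if $\Omega=1$ and $MR_1\ge1$. They are met by $k=33$ if $\Omega\le3$ and $MR_1\ge50$. We have proved
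\begin{equation}
\boxed{\;\frac{2m}{R_1}\le1-\frac1{(1+2\Omega)^2}\;}\qquad\text{if }
\begin{cases}\Omega=1,\ MR_1\ge1,\ \text{or}\\ \Omega\le3,\ MR_1\ge50,\ \beta\ge\frac12.\end{cases} \label{large}
\end{equation}
For $\beta=1$, laboratory tests require $M\ge2.7$ meV (see \cite{ZSS}), so that $MR_1\ge50$ for any body larger than a centimetre.

\medskip
\noindent\emph{Bodies of any size.} Let $\Omega=1$. In the exterior we then have $\chi,s,V_\chi\ge0$ and $\kappa\le4/3$, and (\ref{key}) gives $h\le2$. We compare each sphere with the massless solution which has the same values of $\kappa$ and $h$. Matching $h$ rather than $s$ keeps the comparison point inside ${\cal D}$. Thus we define $j(\tau)\ge0$ by
\begin{equation}
H(\kappa,j)\equiv2U(\kappa,j)-\kappa+3j=h .
\end{equation}
The function $H$ increases strictly with $j$. By (\ref{D}) and (\ref{E4}), $H(\kappa,0)\le h\le H(\kappa,s)$. So $j$ is well defined and $C^1$, with $0\le j\le s$ and $(\kappa,j)\in{\cal D}$. Put $\delta=U-u=\frac32(s-j)\ge0$. Equation (\ref{E4}) shows that
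\begin{equation}
V=U^2-u^2+3(s^2-j^2)\ge2\delta .
\end{equation}

Equations (\ref{E2}), (\ref{E3}) and (\ref{vac}) give $\dot h=2-uh-3V-V_\chi/2$. Replacing $u$ by $U-\delta$, and using $\kappa,h\le2$, we find
\begin{align}
\dot\kappa&=-U\kappa-d_1, & d_1&=V-\kappa\delta\in[0,V],\\
\dot h&=2-Uh-d_2, & d_2&=3V+\tfrac12V_\chi-h\delta\ge2V .
\end{align}
The partial derivatives $H_\kappa=2\kappa/U-1<1$ and $H_j=3+6j/U$ satisfy the identity $U(\kappa H_\kappa+jH_j)=UH-2$. Differentiating $H=h$ therefore gives
\begin{equation}
\frac{dj}{d\tau}=-Uj-d_3,\qquad d_3=\frac{d_2-H_\kappa d_1}{H_j}\ge0 .
\end{equation}
So $(\kappa,j)$ follows the massless flow up to two corrections, both of which have a definite sign.

From (\ref{F}) we have $U(\kappa F_\kappa+jF_j)=U-\kappa+j$. The radius $\rho=\hat re^{-\chi}$ satisfies $\dot\rho/\rho=a+s=U-\kappa+j-\delta/3$. Consequently
\begin{equation}
\frac{d}{d\tau}\ln\left(\rho\,e^{F(\kappa,j)}\right)=-\frac\delta3-d_1F_\kappa-d_3F_j\le0 .
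\end{equation}
At infinity $\rho e^F\to2m$, so $2m\le\rho e^F$ at the surface. There $\rho\le R_1$, because $\beta\le1$ and $\chi\ge0$. Also $e^F\le C_*$ on ${\cal D}$, because $F_j>0$. Hence
\begin{equation}
\boxed{\;\frac{2m}{R_1}\le C_*\;}\qquad\text{if }\Omega=1,\text{ for all }M\text{ and }R_1. \label{all}
\end{equation}

For $\beta=1$ and every fixed $M\ge0$, the constant $C_*$ cannot be lowered (see {\bf Appendix III}). The Starobinsky model therefore has regular bodies with non-negative density and pressures, $T\ge0$ and $2m/R_1>8/9$. By (\ref{large}), every such body has a radius smaller than the range $1/M$.

\section{Effect of the Field Excitation on the Redshift}

\noindent Conservation of energy along null geodesics gives $1+z=1/N(0)$ for light sent from the surface to infinity. Outside GR this quantity is not a function of $2m/R_1$, and it needs its own estimate. By (\ref{D}) we have $\dot\theta\le-u\tanh\theta\le-\kappa$, so that
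\begin{equation}
\ln(1+z)=\int_0^\infty\kappa\,d\tau+\beta\chi_0\le\theta_0+\beta\chi_0 .
\end{equation}
If $\chi_0\le0$, the right-hand side is at most $\theta_*$. If $\chi_0>0$, then (\ref{chis}) and (\ref{sbound}) give $\beta\chi_0\le\frac\Omega3(\theta_*-\theta_0)\le\theta_*-\theta_0$, with the same result. Thus every body obeying (\ref{EC}) has
\begin{equation}
\boxed{\;z\le2\Omega\;}\qquad\text{for all }M,\ R_1\text{ and }\omega\ge0. \label{z}
\end{equation}
For $\Omega=1$ the same inequalities give $\theta_0+3\beta\chi_0\le\ln3$, and hence
\begin{equation}
(1+z)(1+\xi_0)\le3,\qquad \xi_0\ge0. \label{zxi}
\end{equation}
An excitation at the surface thus lowers the admissible redshift, although it can raise the admissible compactness.

For $M=0$ and $\beta=1$ the energy condition can be replaced by $M_1>0$. By (\ref{Brans}), $\ln(1+z)=[(\kappa+s)/S]\arsinh S$, which increases along the ray (\ref{ray}). Evaluating it at the end point allowed by (\ref{pressure}), with the help of (\ref{curve}), gives the sharp bound
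\begin{equation}
\ln(1+z)\le\frac{4}{\sqrt3}\,\frac{x}{\cosh x},\qquad \sinh x=\frac{3\sqrt3\,w}{2+3w}. \label{z0}
\end{equation}
Since $x/\cosh x<0.663$, we have $z<3.63$ however stiff the matter is.

\section{Conclusions and Open Problems}

We have bounded the strong-field exteriors of static spherical bodies in induced gravity with Higgs potential, without approximation. The results are as follows.
\begin{itemize}
\item[(i)] Every source of the massless RN-like solution with positive bare mass obeys (\ref{pressure}). This gives the minimal radius (\ref{Rmin}) and the maximal redshift (\ref{z0}) as explicit functions of the pressure term.
\item[(ii)] Under (\ref{EC}), $z\le2\Omega$ for every Higgs field mass. In particular $z\le2$ if $T\ge0$, and $z\le6$ under the dominant energy condition. No sequence of such bodies approaches a horizon at its surface.
\item[(iii)] Bodies with $MR_1\ge50$ obey the compactness bound of GR when $\beta\ge1/2$. For $\Omega=1$ it suffices that $MR_1\ge1$, for any $\beta\le1$.
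\item[(iv)] For $\Omega=1$, bodies of any size obey $2m/R_1\le C_*=0.88916\ldots$.
\item[(v)] The bounds in (i) are optimal. For $\beta=1$ and each fixed $M>0$, so are the bounds in (ii)--(iv). In particular, Buchdahl's value $8/9$ can be exceeded with $T\ge0$, but only by about $0.03\%$.
\end{itemize}
The proofs of (ii) and (iv) use only $W(0)=0$ and $\chi\,dW/d\chi\ge0$. They therefore apply to every $f(R)$ theory, and every Brans--Dicke theory with $\omega\ge0$, whose smooth Einstein-frame potential has these properties.

The thresholds 1 and 50 are sufficient, and we do not claim that they are optimal. We have not determined the best compactness bound for small bodies with $\Omega>1$. Our near-extremal bodies are anisotropic shells, as in GR, and are not claimed to be stable. Smaller constants are to be expected for isotropic fluids.

\section*{Appendix I}
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}

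Equations (\ref{E1})--(\ref{E3}) give
\begin{equation}
\dot X_c=\frac n2(1-a^2-3s^2)-u(\kappa+cs)-\frac{n+2}2V-\frac c6V_\chi-\Sigma_c,
\end{equation}
where $\Sigma_c=\frac12(\Omega e-\Pi)-\frac16c\beta(e-\Pi)$. Substitute $\kappa+cs=X_c+n(1-a)$. In the resulting term $n(1-a)u$, substitute $u=a+X_c+n(1-a)-cs$. This yields the identity
\begin{equation}
\dot X_c+[u+n(1-a)]X_c=-nQ_c-\frac{n+2}2V-\frac c6V_\chi-\Sigma_c, \label{identity}
\end{equation}
with $Q_c=(n-\frac12)(1-a)^2-cs(1-a)+\frac32s^2$. Clearly $Q_0\ge0$ and $\Sigma_0\ge0$. Moreover,
\begin{align}
Q_3&=\tfrac32(1-a-s)^2+(\Omega-1)(1-a)^2\ge0,\\
2\Sigma_3&=(1-\beta)(\Omega e-\Pi)+\beta(\Omega-1)e\ge0 .
\end{align}
Let $I=\exp\int_0^\tau[u+n(1-a)]\,d\tau'$. Then $IX_c$ is non-increasing wherever $cV_\chi\ge0$. As $\tau\to-\infty$ the integrand tends to 1 and $X_c\to0$, so $IX_c\to0$. This proves $X_0\le0$.

Now let $(\tau_1,\tau_2)$ be a maximal interval on which $\chi>0$. If $\tau_1=-\infty$, the same argument gives $X_3\le0$ on it. Otherwise $\chi(\tau_1)=0$ and $s(\tau_1)\le0$, so $X_3(\tau_1)\le X_0(\tau_1)\le0$. Again $X_3\le0$ on the interval, which proves (\ref{key}).

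For $M=0$, $\beta=1$, $n=2$ and $c=3$, the right-hand side of (\ref{identity}) equals $-3(1-a-s)^2$ for any matter. This proves (\ref{h}).

Finally let $\Omega=1$, and suppose that $\chi<0$ on a maximal interval. By (\ref{E3}), $\hat r\hat Ns$ is non-decreasing there. It is non-negative at a finite left end point, and it tends to zero at the centre. Hence $s\ge0$ and $\chi$ is non-increasing on the interval. But $\chi$ must tend to zero at the right end point, finite or not. This contradiction shows that $\chi\ge0$.

\section*{Appendix II}

Squaring shows that $H(\kappa,j)\le2$ is equivalent to $3(\kappa+j)^2\le4(\kappa-3j)$. On ${\cal D}$ we therefore have $3j<\kappa\le4/3$. It follows that
\begin{equation}
\ell\equiv\frac{\kappa(\kappa-j)}{S^2}\in\left[\tfrac12,1\right],\qquad \kappa E\le\arsinh\kappa\le\ln3,\qquad\frac\kappa U\le\frac45 .
\end{equation}
Since $S\,dE/dS=1/U-E\le0$, we obtain
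\begin{align}
F_j&=E+\frac{3j(\kappa-j)}{S^2}\Big(E-\frac1U\Big)>0,\\
\kappa F_\kappa&=1-(1-\ell)\kappa E-\ell\,\frac\kappa U\ge1-\frac12\Big(\ln3+\frac45\Big)>0 .
\end{align}

On the curve $H=2$, for either sign of $j$, put $y=3(\kappa+j)>0$ and $\Delta=\sqrt{48+y^2}$. Then
\begin{equation}
\kappa=\frac{y(12+y)}{48},\quad j=\frac{y(4-y)}{48},\quad S=\frac{y\Delta}{24},\quad \arsinh S=2\arsinh\frac y{\sqrt{48}}. \label{curve}
\end{equation}
Inserting these values in (\ref{F}) gives (\ref{C}). Differentiation yields
\begin{equation}
(\ln C)'=\frac{4(12-y)}{\Delta^3}\left[\frac{\Delta}{y}\,\frac{144-5y^2}{144-y^2}-2\arsinh\frac y{\sqrt{48}}\right].
\end{equation}
On $(0,4]$ the bracket decreases strictly from $+\infty$ to $1-\ln3<0$. Its unique zero gives the maximum (\ref{Cstar}), which exceeds $C(4)=8/9$.

\section*{Appendix III}

We construct bodies which approach the bounds, taking $\beta=1$. As in GR \cite{And}, they are thin layers around an empty core. The equations are invariant under multiplying lengths by $b$, $M$ by $b^{-1}$ and $T^\mu{}_\nu$ by $b^{-2}$. We may therefore fix the inner edge at $\hat r=1$, vary $M>0$, and rescale afterwards to any prescribed positive Higgs field mass.

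One may prescribe $e$ and $\Pi$, solve (\ref{E1})--(\ref{E3}), and define $p$ by (\ref{E4}). All field equations then hold, and conservation of the matter follows from the Bianchi identity. Where $e=\Pi=0$ one finds $\dot p=-up$, so a solution which starts there with $p=0$ is a vacuum solution.

\medskip
\noindent\emph{The core.} In terms of $\hat r$, with $\chi'=d\chi/d\hat r$, a regular vacuum core with central value $\chi_c\in[-1,1]$ solves
\begin{equation}
a^2=1-\frac1{\hat r}\int_0^{\hat r}x^2(3a^2\chi'^2+W)\,dx,\qquad
\chi'=\frac1{6\hat r^2a^2}\int_0^{\hat r}x^2\frac{dW}{d\chi}\,e^{-3\int_x^{\hat r}x'\chi'^2dx'}dx .
\end{equation}
For small $M$ this is a contraction for $(a^2,\chi')$ near $(1,0)$ in the supremum norm on $[0,1]$. The solution depends continuously on $\chi_c$. At $\hat r=1$ it has $(a,\kappa,s,\chi)=(1,0,0,\chi_c)+O(M^2)$.

\medskip
\noindent\emph{The layer.} Fix $w>0$. From the inner edge $\tau_{\rm in}$ onwards, set $e=\Lambda$ and $\Pi=3w\Lambda$, with $\Lambda$ a large constant. In the variable $\sigma=\Lambda(\tau-\tau_{\rm in})$, the equations depend smoothly on $1/\Lambda$ and $M^2$. As both tend to zero, the solution converges in $C^1$ on bounded intervals, uniformly in $\chi_c$, to $\hat r=1$, $\chi=\chi_c$ and
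\begin{equation}
a=1-\frac\sigma2,\quad\kappa=\frac{1+3w}2\sigma,\quad s=\frac{1-3w}6\sigma,\quad p=3w\sigma-\frac{(2+3w)^2}{12}\sigma^2. \label{layer}
\end{equation}
The limiting $p$ has simple zeros at $0$ and at $\sigma_1=36w/(2+3w)^2$. The exact $p$ vanishes at $\sigma=0$. It is therefore positive up to a simple zero near $\sigma_1$, which depends continuously on $\chi_c$. We end the matter there and shift $\tau$ so that this point is $\tau=0$.

Inside the layer $p$ is bounded while $\Pi$ is large. Hence $\epsilon$, $p_r$ and $p_\perp$ are positive, and $p_r+2p_\perp=3w\epsilon$.

If $M=0$, we attach the massless exterior, add a constant to $\chi$ so that it vanishes at infinity, and rescale $t$. Comparing (\ref{layer}) with (\ref{ray}) proves that (\ref{pressure}), (\ref{Rmin}) and (\ref{z0}) are sharp, as is (\ref{all}) for $M=0$.

If $w=1/3$ and $\chi_c=0$, then $\chi\equiv0$ for any $M$, small or not. The exterior is Schwarzschild with $a\to1/3$ at the surface. Thus $z=2$ and $2m/R_1=8/9$ are approached at every value of $MR_1$.

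\medskip
\noindent\emph{Sharpness of $C_*$ for $M>0$.} Take $0<w<1/3$. We must choose $\chi_c$ so that the exterior is asymptotically flat, and we do so by shooting. For small $M$ and large $\Lambda$, the surface data satisfy $0<s_0<1/2$ and $P>0$ for all $\chi_c\in[-1,1]$. Consider the region
\begin{equation}
{\cal R}=\{\chi>0,\ s>0,\ P>0\}.
\end{equation}
While the vacuum solution stays in ${\cal R}$, (\ref{E4}) gives $u\ge\sqrt{1+\kappa^2}$. Equations (\ref{E2})--(\ref{E4}) then imply
\begin{equation}
s\le s_0e^{-\tau},\qquad V\le3s_0^2e^{-2\tau},\qquad |\kappa|+|a-1|\le Ke^{-\tau}, \label{decay}
\end{equation}
with $K$ independent of $M$, $\Lambda$ and $\chi_c$. So the solution cannot blow up in ${\cal R}$. If it stays there forever, then $\hat r\to\infty$ and $V\to0$ force $\chi\to0$. It is then asymptotically flat, with $\chi_0\le s_0$.

A boundary point of ${\cal R}$ with $s=0$ has $\chi=0$, and by uniqueness it cannot be reached. The remaining exits are $\chi=0$ with $P>0$, and $P=0$ with $\chi>0$. Both are transversal, by $\dot\chi=-s$ and by (\ref{P}), in which $u+a=2u-\kappa>0$.

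Let ${\cal I}_1$ be the set of $\chi_c$ for which $\chi_0\le0$ or the first kind of exit occurs. Let ${\cal I}_2$ be the set for which the second kind occurs. These sets are disjoint and open in $[-1,1]$. Clearly $-1\in{\cal I}_1$. For $\chi_c=1$ we have $\chi_0>s_0$, so by (\ref{decay}) $\chi$ can neither reach nor tend to zero within ${\cal R}$; hence $1\in{\cal I}_2$. By connectedness some $\chi_c$ lies in neither set, and it defines a body.

Now let $M\to0$ and $\Lambda\to\infty$. On bounded intervals of $\tau$, $V$ and $V_\chi$ are $O(M^2)$. So $(a,\kappa,s)$ converges to the massless solution with the data (\ref{layer}) at $\sigma_1$. The bounds (\ref{decay}) justify dominated convergence in
\begin{equation}
-\ln\hat N(0)=\int_0^\infty\!\kappa\,d\tau,\qquad\chi_0=\int_0^\infty\! s\,d\tau,\qquad m=(\hat r\hat N\kappa)(0)-\int_0^\infty\!\hat r\hat NV\,d\tau .
\end{equation}
Therefore $2m/R_1\to C(y)$ with $y=36w/(2+3w)$. Choosing the maximising $w$ proves that (\ref{all}) is sharp.

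\medskip
\noindent\emph{Sharpness for $\Omega>1$.} Fix $\Omega'\in(1,\Omega)$. We first build a layer in GR, omitting $\chi$ and (\ref{E3}), with $e=\Lambda$ and $\Pi=\varpi(\sigma)\Lambda$. In the limit $\Lambda\to\infty$ we have $dp/d\sigma=a\varpi-\kappa$. For $\varpi\equiv\Omega'$ this gives $p=\Omega'\sigma-(1+2\Omega')\sigma^2/4$. At the second zero $\sigma_2$ of this parabola, $a=1/(1+2\Omega')<\kappa$.

Now take $0<\eta_1\ll\eta_2\ll1$ and a smooth $\varpi$ with values in $[1,\Omega']$. Let it equal 1 outside $[\eta_1,\sigma_2-\eta_2]$ and $\Omega'$ on $[2\eta_1,\sigma_2-\eta_2-\eta_1]$. Then $p$ increases near $\sigma=0$ and stays within $O(\eta_1)$ of the parabola up to $\sigma_2-\eta_2$, so it remains positive. It then falls with slope $a-\kappa<0$ to a simple zero within $O(\eta_2)$ of $\sigma_2$.

For large $\Lambda$ we thus have a GR body with a Schwarzschild exterior and with $z$ as close to $2\Omega'$ as we wish. Its Ricci scalar is proportional to $e-\Pi$, so it is smooth and supported in a compact subset ${\cal K}$ of the open layer. On ${\cal K}$ the inequalities $\epsilon,p_r,p_\perp>0$ and $p_r+2p_\perp<\Omega\epsilon$ are strict.

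Take this metric as the physical metric, put $\xi=R/3M^2$, and define $T_{\mu\nu}$ by the $f(R)$ field equations. Outside ${\cal K}$ this tensor equals the GR one, and on ${\cal K}$ it differs from it by $O(M^{-2})$. For all large $M$ we therefore have $1+\xi>0$, non-negative pressures and (\ref{EC}). Letting $\Omega'\to\Omega$ proves that (\ref{large}) and (\ref{z}) are sharp.

\end{document}
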